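# A Short Derivation of the Best Equivariant Estimator of a Fréchet Mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCormack and Hoff identified the minimum risk equivariant estimator of a Fréchet mean on a homogeneous Riemannian manifold as the Bayes estimator under a right Haar prior. Their proof factors the volume measure over the orbit space. We give a proof that needs no factorization. Restricting the improper Bayesian model to the event that the first observation lies in a fixed ball turns it into a probability model, in which every equivariant estimator retains its frequentist risk. This follows from one change of variables, and the theorem then follows from Bayes' rule. We also treat the case where the posterior has several Fréchet means. A best equivariant estimator always exists, and it minimizes the posterior risk over the points fixed by the symmetries of the sample. An example on the sphere shows that this restriction cannot be dropped.

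## 1 Introduction

The location of a distribution $P$ on a metric space $(\mathcal X,d)$ can be described by its Fréchet mean
$$EP=\operatorname*{argmin}_{a\in\mathcal X}\int d(a,y)^2\,P(dy).$$
This quantity moves with $P$ under isometries, and it is natural to ask the same of its estimators. Suppose that $\mathcal X$ is a homogeneous Riemannian manifold and that the model is a single orbit of the isometry group. McCormack and Hoff [12, Theorem 1] showed that the minimum risk equivariant estimator (MRE) of $EP$ is then the posterior Fréchet mean under a right Haar prior. The purpose of this article is to prove their theorem by elementary means.

Results of this type originate with Pitman [14] and were extended to general groups in [16, 7, 19]. For a compact group the prior is proper, and it is enough to average the risk over it (see, for example, [18, Appendix A]). For a noncompact group that average is infinite, and the usual proofs decompose the sample space into orbits. If the action is free, each orbit can be identified with the group, as in [7] and in the recent work on prediction [2]. Isometry groups need not act freely on samples. The proof in [12] therefore follows Eaton [5, Chapters 5 and 6]. It verifies that the action on $\mathcal X^n$ is proper, reweights the volume by a function whose existence is taken from Bourbaki [3], applies the quotient measure theorem, and converts between left and right Haar measures. Taraldsen and Lindqvist [17] give a short argument in terms of a conditional law on each orbit, but take the identification of the resulting distribution with the Haar posterior as known.

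Here the decomposition is replaced by the calculation in Lemma 1, which uses only Tonelli's theorem and invariance. The devices involved have precedents. Integrating against a weight with constant orbit integrals is standard in the theory of invariant measures [3], and bounded windows are used in this way to define Palm measures [13, 15]. The closest general statement is Kallenberg's representation of invariant measures [8, Theorem 2.4], described in [6, Section 2]. Transferring an invariant loss through a pivot is the idea of [7, 17]. Our observation is that the first data point supplies an explicit window, and that with this window the sampling model and the Haar posterior can be placed on one probability space. No measure on the orbit space, cross-section or disintegration theorem is then required.

Section 2 collects three standard facts, and Section 3 contains the whole proof of the theorem. The formula in [12] treats the posterior Fréchet mean as a single point. Section 4 goes further and determines what happens when it is not one. Two lemmas used only in that section are proved in the Appendix.

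## 2 Mathematical Preliminaries

Let $\mathcal X$ be a connected Riemannian manifold whose isometry group $G$ acts transitively. With the compact-open topology, $G$ is a second countable topological group acting continuously on $\mathcal X$. It acts componentwise on $\mathcal X^n$ and preserves the product volume measure $\mathrm{vol}$. The orbit of $x\in\mathcal X^n$ is written $[x]$, and $G_x=\{g:gx=x\}$.

**Compactness.** By homogeneity, all closed balls of some fixed small radius are compact. Hence $\mathcal X$ is complete, and all closed balls are compact by the Hopf–Rinow theorem. For each $y\in\mathcal X$, the neighbourhood of the identity
$$C_y=\{g\in G:d(gy,y)\le 1\}$$
is compact. Indeed, the Arzelà–Ascoli theorem applies to any sequence in $C_y$ and to its sequence of inverses. Along a subsequence, the two converge to mutually inverse isometries. This argument goes back to [4].

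**Haar measure.** It follows that $G$ is locally compact and has a $\sigma$-finite right Haar measure $\lambda_R$. It satisfies $\lambda_R(Ah)=\lambda_R(A)$ and $0<\lambda_R(C_y)<\infty$. For fixed $h$, the measure $A\mapsto\lambda_R(hA)$ is again a right Haar measure, so it is a positive multiple of $\lambda_R$. The value of the multiple will not matter.

**Measurability.** Let $S\subset\mathcal X^n$ be Borel. A real function $u(x,a)$ on $S\times\mathcal X$ is *Carathéodory* if it is Borel in $x$ and continuous in $a$. For such $u$ and closed $K\subset\mathcal X$,
$$H_u(K)=\{x\in S:u(x,a)=0\text{ for some }a\in K\}\quad\text{is Borel.}\tag{1}$$
For compact $K$, the condition says that $|u(x,\cdot)|$ has infimum zero on a countable dense subset of $K$. A closed $K$ is a countable union of compact sets.

## 3 Estimation in a Transitive Model

### 3.1 The Decision Problem

The setting is that of [12]. The family $\{P_\theta:\theta\in\Theta\}$ is dominated by the volume measure, and $G$ acts transitively on it by $P_{g\theta}=P_\theta\circ g^{-1}$. Each $P_\theta$ has a finite second moment and a single Fréchet mean. We observe an i.i.d. sample $X=(X_1,\dots,X_n)$ from $P_\theta$, and the loss is $L(\theta,a)=d(a,EP_\theta)^2$.

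An equivariant estimator is a Borel map $\delta:\mathcal X^n\to\mathcal X$ with $\delta(gx)=g\delta(x)$. Isometries carry the minimization defining $EP_\theta$ to the one defining $EP_{g\theta}$, so $EP_{g\theta}=gEP_\theta$. The risk $R(\delta)=E_\theta L(\theta,\delta(X))$ of an equivariant estimator is therefore the same for all $\theta$. An MRE is an equivariant estimator that minimizes it. The estimator $x\mapsto x_1$ is equivariant and has finite risk, so any MRE has finite risk.

Fix $\theta$, put $\mu=EP_\theta$, and scale $\lambda_R$ so that $\lambda_R(C_\mu)=1$. Let $f=p_n(\cdot\,|\theta)$ be a Borel density of the sample. Since volume is invariant, we may take $p_n(x|g\theta)=f(g^{-1}x)$. "Almost every" will refer to the law of the sample. The marginal density and the posterior risk under the prior $\lambda_R$ are
$$m(x)=\int_G f(g^{-1}x)\,\lambda_R(dg),\qquad r(x,a)=\frac1{m(x)}\int_G d(a,g\mu)^2f(g^{-1}x)\,\lambda_R(dg),$$
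with $r(x,a)=\infty$ unless $0<m(x)<\infty$. Both are Borel by Tonelli's theorem. Replacing $(x,a)$ by $(hx,ha)$ and substituting $g=hg'$ multiplies the two integrals by the same positive constant. Thus
$$r(hx,ha)=r(x,a).\tag{2}$$

### 3.2 Finding the MRE

The joint measure $f(g^{-1}z)\,\lambda_R(dg)\,\mathrm{vol}(dz)$ of parameter and data has infinite mass unless $G$ is compact. We keep only the part on which the first observation is near $\mu$.

**Lemma 1.** *The measure*
$$Q(dg,dz)=\mathbf 1\{d(z_1,\mu)\le1\}\,f(g^{-1}z)\,\lambda_R(dg)\,\mathrm{vol}(dz)$$
*is a probability measure on $G\times\mathcal X^n$. If $(\gamma,Z)\sim Q$, then $\gamma^{-1}Z$ has density $f$.*

*Proof.* For Borel $A\subset\mathcal X^n$, the substitution $z=gx$ and Tonelli's theorem give
$$Q\{(g,z):g^{-1}z\in A\}=\int_A f(x)\,\lambda_R\{g:d(gx_1,\mu)\le1\}\,\mathrm{vol}(dx).$$
By homogeneity, $x_1=h\mu$ for some $h\in G$. The set in the integrand is then $C_\mu h^{-1}$, which has measure $1$ by right invariance. ∎

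We may therefore realize the sample as $X=\gamma^{-1}Z$. Then $[X]=[Z]$, so the events $\{X\in A\}$ and $\{Z\in A\}$ coincide for every invariant Borel set $A$. Conditioning on $[X]$ means conditioning on these events.

The density of $Z$ is $\mathbf 1\{d(z_1,\mu)\le1\}\,m(z)$, so $0<m(Z)<\infty$ almost surely. The indicator cancels in Bayes' rule, and the conditional density of $\gamma$ given $Z$ is the Haar posterior $f(g^{-1}Z)/m(Z)$. For every equivariant $\delta$,
$$E\big(d(\delta(X),\mu)^2\,\big|\,Z\big)=E\big(d(\delta(Z),\gamma\mu)^2\,\big|\,Z\big)=r(Z,\delta(Z))=r(X,\delta(X)).$$
The first equality applies the isometry $\gamma$. The last holds because $x\mapsto r(x,\delta(x))$ is invariant, by (2). For the same reason the right side is measurable with respect to $[X]$, and the tower property gives
$$E\big(L(\theta,\delta(X))\,\big|\,[X]\big)=r(X,\delta(X)),\qquad R(\delta)=E\,r(X,\delta(X)).\tag{3}$$

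Thus $r(x,a)$ is the conditional risk, given the orbit, of an equivariant estimator that takes the value $a$ at $x$. This is the quantity written $E(L(\theta,a)\,|\,[x])$ in [12]. It remains to minimize it.

**Theorem 1** (McCormack and Hoff). *In the setting of Section 3.1, an MRE, if it exists, satisfies*
$$\delta_{MRE}(x)=\operatorname*{argmin}_{a\in\mathcal X}E\big(L(\theta,a)\,|\,[x]\big)=\operatorname*{argmin}_{a\in\mathcal X}\int_G d(a,EP_{g\theta})^2\,p_n(x|g\theta)\,\lambda_R(dg)\tag{4}$$
*for almost every $x$ at which the right side specifies a point. Conversely, if it specifies a point for almost every $x$, then (4) defines an MRE.*

*Proof.* The Borel set $\Omega=\{x:r(x,x_1)<\infty\}$ is invariant. It has probability one, by (3) applied to $\delta(x)=x_1$. On $\Omega$ the two objective functions in (4) are $r(x,\cdot)$ and $m(x)r(x,\cdot)$, so they have the same minimizers. Let $U\subset\Omega$ be the set where there is exactly one minimizer, and call it $\delta_0(x)$. By (2), $U$ is invariant and $\delta_0$ is equivariant on $U$.

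Given an MRE $\delta$, let $\delta'$ equal $\delta_0$ on $U$ and $\delta$ elsewhere. Then $\delta'$ is equivariant and $r(x,\delta'(x))\le r(x,\delta(x))$, with strict inequality wherever the two estimators differ. Since $R(\delta)$ is finite and minimal, (3) forces $\delta=\delta'$ almost surely. This proves (4). Conversely, if $U$ has probability one, extend $\delta_0$ by $x_1$ outside $U$. By (3), no equivariant estimator has smaller risk.

Finally, we check that $U$ and $\delta_0$ are Borel. For $x\in\Omega$, Minkowski's inequality gives
$$\big|r(x,a)^{1/2}-r(x,b)^{1/2}\big|\le d(a,b)\le r(x,a)^{1/2}+r(x,b)^{1/2}.\tag{5}$$
So $r(x,\cdot)$ is continuous, has compact sublevel sets and attains its minimum. The function $u(x,a)=r(x,a)-\inf_b r(x,b)$ is Carathéodory, since the infimum may be taken over a countable dense set. The set $\Omega\setminus U$ is the union of $H_u(K)\cap H_u(K')$ over disjoint closed balls $K,K'$ with rational radii and centres in that dense set. Also, $\delta_0^{-1}(K)=U\cap H_u(K)$ for closed $K$. Both claims follow from (1). ∎

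## 4 Estimation Under a Non-unique Posterior Mean

### 4.1 The General Form of the MRE

When there are several minimizers, (4) does not name an estimate, and equivariance limits the choice. If $gx=x$, then $g\delta(x)=\delta(x)$. This familiar constraint (see, for example, [1]) says that $\delta(x)$ lies in
$$F(x)=\{a\in\mathcal X:ga=a\text{ for all }g\in G_x\}.$$
The set $F(x)$ is closed, contains $x_1$, and satisfies $F(hx)=hF(x)$. The next lemma shows that there is no other constraint on the minimization.

**Lemma 2.** *There is an equivariant estimator $\delta_*$ such that $\delta_*(x)$ minimizes $r(x,\cdot)$ over $F(x)$ for every $x\in\Omega$.*

The proof is a rule for breaking ties and is given in the Appendix.

**Theorem 2.** *In the setting of Section 3.1, an MRE always exists. An equivariant estimator $\delta$ is an MRE if and only if, for almost every $x$,*
$$\delta(x)\in\operatorname*{argmin}_{a\in F(x)}\int_G d(a,EP_{g\theta})^2\,p_n(x|g\theta)\,\lambda_R(dg).$$

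*Proof.* Every equivariant $\delta$ satisfies $r(x,\delta(x))\ge r(x,\delta_*(x))$ on $\Omega$. By (3), $\delta_*$ is an MRE. Its risk is finite, so $R(\delta)=R(\delta_*)$ exactly when equality holds almost everywhere. ∎

In particular, for almost every $x$, an MRE belongs to the set of minimizers in (4) whenever that set meets $F(x)$. This is automatic if the minimizer is unique or if $G_x$ is trivial. If the set misses $F(x)$, no equivariant estimator can belong to it. So (4), read as a membership, holds in every case where equivariance allows it to. The next example shows that the remaining case can have positive probability.

### 4.2 Illustration: Two Observations on the Sphere

Let $\mathcal X=\mathbb S^2$, $G=\mathrm O(3)$ and $n=2$. Parameterize the equator by $e(t)=(\cos t,\sin t,0)$. Put $\mu=e(0)$ and $q_j=e(\pi/4+j\pi/2)$ for $j=0,\dots,3$. For $0<\epsilon<\pi/16$, let $V_0$ be the uniform distribution on the cap of radius $\epsilon$ about $\mu$. Let $V_1$ be uniform on the union of the four caps of radius $\epsilon$ about the $q_j$.

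**Lemma 3.** *For each such $\epsilon$ and all sufficiently small $\eta>0$, the unique Fréchet mean of $P=(1-\eta)V_0+\eta V_1$ is $\mu$.*

This is proved in the Appendix. The family $\{P\circ g^{-1}:g\in G\}$ therefore satisfies the assumptions of Section 3.1. Sample from $P$, and consider the invariant event
$$A=\{|d(X_1,X_2)-\pi/2|\le2\epsilon\}.$$
Up to a null set, $A$ occurs exactly when the observations lie in the caps about two adjacent points $q_j$. It has positive probability, and the law of $X$ given $A$ is invariant under a quarter turn about the polar axis. On $A$, the unit normals $\pm\nu(X)$ to the plane spanned by $X_1,X_2$ are within $O(\epsilon)$ of the poles. All implied constants here are absolute.

Let $\delta$ be equivariant. Reflection in that plane fixes $X$, so $\delta(X)$ lies in the plane and is within $O(\epsilon)$ of the equator. For $|s|\le\pi/4$, the mean squared distance from $e(\pi/4+s)$ to the four points $e(j\pi/2)$ is $5\pi^2/16+s^2$. The other quarters of the equator give the same values. By (3) and the quarter-turn symmetry,
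$$E\big(r(X,\delta(X))\,\big|\,A\big)=E\Big(\frac14\sum_{j=0}^3 d\big(\delta(X),e(j\pi/2)\big)^2\,\Big|\,A\Big)\ge\frac{5\pi^2}{16}-O(\epsilon).$$

On the other hand, write $X=\gamma^{-1}Z$ as in Section 3.2. Then $A$ is determined by $Z$, the minima of $r(X,\cdot)$ and $r(Z,\cdot)$ agree, and $\{\pm\nu(Z)\}=\gamma\{\pm\nu(X)\}$. Hence
$$E\big(\min_a r(X,a)\,\big|\,A\big)\le E\Big(\frac12\sum_\pm r(Z,\pm\nu(Z))\,\Big|\,A\Big)=E\Big(\frac12\sum_\pm d(\pm\nu(X),\mu)^2\,\Big|\,A\Big)=\frac{\pi^2}4+O(\epsilon).$$

For small $\epsilon$, the second bound is below the first. So every equivariant estimator, including each MRE, lies outside the set of minimizers in (4) with positive probability. The qualification in Theorem 1 is thus needed for the formula to be true, and Theorem 2 is the statement that holds without it.

## 5 Discussion

The proof of Theorem 1 rests on the fact that the isometries moving a given point into a fixed ball form a right translate of one compact set. This also explains why the right Haar measure is the appropriate prior. It gives all of these translates the same mass, so restricting the first observation to the ball does not bias the pivot $\gamma^{-1}Z$. The almost sure propriety of the posterior comes out of the same calculation.

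Neither independence nor smoothness was used in Lemma 1. Identity (3) holds for any nonnegative invariant Borel loss and any joint density, on any homogeneous metric space with compact closed balls and an invariant $\sigma$-finite measure. Homogeneity is what makes the window explicit. Without it, one would need a general weight function as in [3, 8].

## 6 Appendix

### 6.1 Proofs for Section 4

*Proof of Lemma 2.* We narrow down the set of minimizers in countably many steps, as is customary in measurable selection [10]. Using invariant functions at each step keeps the choice equivariant.

Give $\mathcal X^n\times\mathcal X$ the product metric, and let $(w_j)_{j\ge1}$ be a dense sequence in it. Put $\phi_0=r$, and for $j\ge1$ let $\phi_j(x,a)$ be the distance from $(x,a)$ to the orbit $Gw_j$. Each $\phi_j$ is invariant and is Carathéodory on $\Omega\times\mathcal X$. For $x\in\Omega$, define
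$$M_0(x)=F(x),\qquad M_{j+1}(x)=\operatorname*{argmin}_{a\in M_j(x)}\phi_j(x,a).$$
By (5), $M_1(x)$ is nonempty and compact. So are all later sets and their intersection.

Suppose that $a$ and $b$ both lie in the intersection. Then $\phi_j(x,a)=\phi_j(x,b)$ for all $j$. Choosing $w_j$ within $1/k$ of $(x,a)$ gives $\phi_j(x,b)<1/k$, and hence an isometry $g_k$ with $g_k(x,a)$ within $2/k$ of $(x,b)$. Eventually $g_k\in C_{x_1}$, so a subsequence converges to some $g$ with $gx=x$ and $ga=b$. Since $a\in F(x)$, we get $a=b$.

Let $\delta_*(x)$ be the single point of the intersection, and put $\delta_*(x)=x_1$ outside $\Omega$. By induction, $M_j(hx)=hM_j(x)$, so $\delta_*$ is equivariant.

To see that $\delta_*$ is Borel, we write each $M_j(x)$ as the zero set of $u_j(x,\cdot)$ for a nonnegative Carathéodory function $u_j$. Take
$$u_0(x,a)=\max_{g\in G_x}d(ga,a).$$
The maximum exists because $G_x$ is closed in $C_{x_1}$, and $u_0$ is Lipschitz in $a$. If $x^k\to x$ and $g_k\in G_{x^k}$, then $d(g_kx_1,x_1)\le2d(x_1^k,x_1)\to0$. Every subsequence of $(g_k)$ therefore has a limit point, which lies in $G_x$. Thus $u_0$ is upper semicontinuous, and so Borel, in $x$.

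Given $u_j$, let $v_j(x)$ be the minimum of $\phi_j(x,\cdot)$ over $M_j(x)$. Then $v_j(x)\le t$ exactly when $u_j(x,\cdot)+(\phi_j(x,\cdot)-t)^+$ has a zero. So $v_j$ is Borel by (1), and we may take $u_{j+1}=u_j+|\phi_j-v_j|$. Finally, for closed $K$, compactness gives
$$\{x\in\Omega:\delta_*(x)\in K\}=\bigcap_j H_{u_j}(K),$$
which is Borel. ∎

*Proof of Lemma 3.* Let $\Phi_i(a)=\int d(a,y)^2\,V_i(dy)$. Both supports avoid $-\mu$, so both functions are smooth near $\mu$. Both are invariant under the half turn about $\mu$, so their gradients vanish there. Since $\Phi_1$ is also bounded, there is $c_1<\infty$ with
$$\Phi_1(a)-\Phi_1(\mu)\ge-c_1d(a,\mu)^2\quad\text{for all }a.$$

At distance $t$ from $y$, the Hessian of $d(\cdot,y)^2$ has eigenvalues $2$ and $2t\cot t$ (see [9, 11]). These are bounded below by a positive constant for $t\le1+\epsilon<\pi/2$. So $\Phi_0$ is strongly convex on the ball $d(a,\mu)\le1$. Outside this ball,
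$$\Phi_0(a)-\Phi_0(\mu)\ge(1-\epsilon)^2-\epsilon^2>0.$$
Hence there is $c_0>0$ with $\Phi_0(a)-\Phi_0(\mu)\ge c_0d(a,\mu)^2$ for all $a$. Any $\eta>0$ with $\eta c_1<(1-\eta)c_0$ has the required property. ∎
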